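\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal H}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{h_{\min}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Penalized Comparison to Overfitting:\\ an elementary proof of the oracle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penalized Comparison to Overfitting is a bandwidth selection rule for kernel density estimators due to Lacour, Massart and Rivoirard. Its oracle inequality was obtained from sharp concentration inequalities for degenerate U-statistics. We give a short proof whose only probabilistic tool is Bernstein's inequality for real martingales, which we also prove. The argument keeps the leading constant, needs fewer assumptions and yields a remainder of smaller order. It also gives the minimal penalty theorem, and it applies in any dimension.
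\end{abstract}

\section{Introduction}

Data-driven smoothing has long been approached in two ways. One can compare the candidate estimators with one another, following Lepski \cite{lep} and Goldenshluger and Lepski \cite{GL}. One can also minimize a penalized empirical risk, following Barron, Birg\'e and Massart \cite{BBM}. Lacour, Massart and Rivoirard \cite{LMR} combined the two ideas in a rule called Penalized Comparison to Overfitting (PCO), which measures every candidate against the least smoothed one. Their main theorem is an oracle inequality with leading constant $\max(\lambda,1/\lambda)+\varepsilon$, where $\lambda>0$ is the tuning parameter of the penalty. They also show that negative values of $\lambda$ cause overfitting, so that $\lambda=0$ gives a minimal penalty in the sense of Birg\'e and Massart \cite{minpen}.

The proof in \cite{LMR} imports two substantial results. The first is the inequality of Houdr\'e and Reynaud-Bouret \cite{HRB} for degenerate U-statistics (see also \cite{GLZ}). It rests on Talagrand's inequality for empirical processes \cite{Tal}, and to apply it one has to bound four different norms of the kernel of the U-statistic. The second is the high-probability bias-variance decomposition of Lerasle, Magalh\~aes and Reynaud-Bouret \cite[Proposition~4.1]{LMRB}, which is itself derived from the U-statistic inequality. The linear terms are then treated separately. The extensions of PCO to matrix bandwidths \cite{VLMR} and to regression \cite{CM,HM} rely on the same machinery, and we know of no earlier proof that avoids it.

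We show here that neither result is needed. We build the estimation error one observation at a time, starting from the bias, and stop when it leaves a ball. Three applications of a scalar Bernstein inequality then control all the random terms, linear and quadratic together.

The individual devices are not new. Houdr\'e and Reynaud-Bouret already regard a U-statistic as a martingale, and they use Talagrand's inequality to control its bracket. The idea that replaces this step is to expand a squared norm and to bound the resulting martingale by means of that same norm. We borrow it from the work of Dani, Hayes and Kakade \cite{DHK} on linear bandits; see \cite[Theorem~4.1]{ZGS} for a variance-sensitive version. The reversed martingale structure of degenerate U-statistics is also well known (it is used in \cite{Gir}, for instance). Finally, the identification of the ideal penalty and the evaluation of its diagonal terms come from \cite{LMR}. Our contribution is to observe that a single stopped walk controls both the loss and the ideal penalty, and that nothing more is required to analyze PCO.

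Section~\ref{sec:Kernel} states the results and explains the idea. Section~\ref{sec:Proofs} contains complete proofs, which use none of the results just mentioned.

\section{Bandwidth selection for kernel density estimation}\label{sec:Kernel}

Let $X_1,\ldots,X_n$ be independent real random variables with common density $f$. We write $\|\cdot\|_p$ for the $\L_p$-norm, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $\L_2$. Fix a bounded integrable kernel $K$ with $\int K=1$, and a finite set $\H$ of positive bandwidths with smallest element $\hm$. For $h\in\H$, put
$$K_h=\frac1hK\Big(\frac{\cdot}{h}\Big),\qquad \hat f_h=\frac1n\sum_{i=1}^nK_h(\cdot-X_i),\qquad f_h=\E[\hat f_h]=K_h\star f,$$
and
$$b_h=\|f_h-f\|^2,\qquad v_h=\frac{\|K_h\|^2}{n}=\frac{\|K\|^2}{nh},\qquad r_h=\sqrt{b_h+v_h}.$$

\subsection{The selection method: definition and heuristics}

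Given $\lambda\in\R$, PCO selects any minimizer $\hat h$ over $\H$ of
$$\Crit(h)=\|\hat f_h-\hat f_{\hm}\|^2+\pen_\lambda(h),\qquad \pen_\lambda(h)=\frac{\lambda\|K_h\|^2-\|K_{\hm}-K_h\|^2}{n}.$$
Expanding the squares gives the identity
\begin{equation}\label{identity}
\Crit(h)=Z+\|\hat f_h-f\|^2+(\lambda-1)v_h-2\left(\langle\hat f_h-f,\hat f_{\hm}-f\rangle-\frac{\langle K_h,K_{\hm}\rangle}{n}\right),
\end{equation}
where $Z=\|\hat f_{\hm}-f\|^2-v_{\hm}$ does not depend on $h$.

Let us argue informally for a moment. If the loss $\|\hat f_h-f\|^2$ is close to $r_h^2$ and the last term of \eqref{identity} is small, then $\hat h$ nearly minimizes $b_h+\lambda v_h$. For $\lambda>0$, minimizing this quantity instead of $b_h+v_h$ costs at most a factor $\max(\lambda,1/\lambda)$. For $\lambda<0$, a large variance is rewarded.

To see why the two approximations hold, regard $\hat f_h-f$ as the endpoint of a random walk in $\L_2$ started at $f_h-f$. Its squared norm is essentially $r_h^2$ plus a real martingale, whose increments are linear in the current position of the walk. As long as the walk stays in a ball of radius $R$, this martingale is therefore at most of order $R\delta$, where $\delta$ is the deviation level of a linear statistic. If $R$ exceeds $r_h$ by a few multiples of $\delta$, this is too little to take the walk out of the ball. Once the walk is confined, the cross term in \eqref{identity} is handled in the same way, by pairing each observation first with its predecessors and then with its successors.

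\subsection{Oracle inequality}

For $x\geq1$, the deviation level in question is
\begin{equation}\label{delta}
\delta=2\|K\|_1\sqrt{\frac{\|f\|_\infty x}{n}}+\frac{2\|K_{\hm}\|\,x}{n}.
\end{equation}

\begin{theorem}\label{oracle}
Let $f$ be bounded and let $x\geq1$. The following holds with probability at least $1-6|\H|e^{-x}$. For every $\lambda>0$, writing $\kappa=\max(\lambda,1/\lambda)$,
\begin{equation}\label{oraclenorm}
\|\hat f_{\hat h}-f\|\leq\sqrt\kappa\,\min_{h\in\H}\|\hat f_h-f\|+\kappa\big(4\|f_{\hm}-f\|+25\delta\big),
\end{equation}
and consequently, for every $\varepsilon\in(0,1)$,
\begin{equation}\label{oraclesq}
\begin{split}
\|\hat f_{\hat h}-f\|^2\leq{}&(\kappa+\varepsilon)\min_{h\in\H}\|\hat f_h-f\|^2\\
&+C_2\|f_{\hm}-f\|^2+C_3\left(\frac{\|f\|_\infty x}{n}+\frac{x^2}{n^2\hm}\right),
\end{split}
\end{equation}
with $C_2=64\kappa^3/\varepsilon$ and $C_3=2\cdot10^4\,\kappa^3\max(\|K\|_1^2,\|K\|^2)/\varepsilon$.
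\end{theorem}

The proof is given in Section~\ref{sec:proof-oracle}. Theorem~2 of \cite{LMR} is inequality \eqref{oraclesq} with the larger remainder $\|f\|_\infty x^2/n+x^3/(n^2\hm)$, and with unspecified constants depending on the same parameters as ours. It therefore follows from Theorem~\ref{oracle}. Three of its assumptions are not needed here: the symmetry of $K$, the condition $\hm\geq\|K\|_\infty\|K\|_1/n$, and the upper bound on $\max\H$. We have not tried to optimize the numerical constants.

\subsection{Minimal penalty}

The estimate behind Theorem~\ref{oracle} is valid whatever the sign of $\lambda$. For $\lambda<0$ it leads to the next result, proved in Section~\ref{sec:proof-min}. Here $f$ and $K$ are fixed and $\H$ depends on $n$.

\begin{theorem}\label{minimal}
Let $f$ be bounded. Suppose that $n\hm\|f_{\hm}-f\|^2\to0$ and that $\hm\leq(\log n)^\beta/n$ for some real $\beta$. Fix $\lambda<0$ and $\varepsilon>0$. Then, for all sufficiently large $n$,
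$$\P\big(\hat h\leq(1+\varepsilon)\hm\big)\geq1-6|\H|\exp\big(-(n/\log n)^{1/3}\big).$$
\end{theorem}

This contains Theorem~3 of \cite{LMR}, in which the factor in front of $\hm$ is $2.1-1/\lambda$.

\subsection{The multivariate case}

Suppose now that $f$ and $K$ are defined on $\R^d$ and that $\H$ is a finite set of invertible $d\times d$ matrices. Put $K_h(u)=|\det h|^{-1}K(h^{-1}u)$, and let $\hm$ be an element of $\H$ for which $|\det h|$ is smallest. The estimators, the criterion and $\delta$ are defined from $K_h$ as before, and $v_h=\|K_h\|^2/n=\|K\|^2/(n|\det h|)$.

\begin{theorem}\label{multi}
Theorems~\ref{oracle} and~\ref{minimal} hold in this setting with the same constants, the numbers $\hm$ and $\hat h$ being replaced by $|\det\hm|$ and $|\det\hat h|$.
\end{theorem}

Diagonal matrices give Theorems~4 and~5 of \cite{LMR}. Non-diagonal bandwidths were introduced for PCO in \cite{VLMR}.

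\section{Conclusion}

Both the oracle inequality and the minimal penalty of PCO follow from a scalar exponential bound for martingales. Bandwidths enter the argument only through the relations $\|K_h\|_1=\|K\|_1$ and $\|K_h\|\leq\|K_{\hm}\|$, which is why the dimension plays no role. The quadratic loss, on the other hand, is used in an essential way, since the proof rests on the expansion of a squared Hilbert norm.

\section{Proofs of Section~\ref{sec:Kernel}}\label{sec:Proofs}

Throughout this section, $f$ is bounded, $x\geq1$, $\delta$ is given by \eqref{delta}, and
$$\sigma^2=\|K\|_1^2\|f\|_\infty,\qquad\rho=9\delta+2\sqrt{b_{\hm}}.$$
All the results are deterministic consequences of the following one.

\begin{theorem}\label{general}
With probability at least $1-6|\H|e^{-x}$, for all $h\in\H$ and all $\lambda\in\R$,
\begin{gather}
r_h-4\delta\leq\|\hat f_h-f\|\leq r_h+3\delta,\label{loss}\\
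b_{\hat h}+\lambda v_{\hat h}\leq b_h+\lambda v_h+\rho\,(r_{\hat h}+r_h+6\delta).\label{compare}
\end{gather}
\end{theorem}

The arguments below apply word for word on $\R^d$, with the replacement indicated in Theorem~\ref{multi}, so they prove that theorem as well.

\subsection{Proof of Theorem~\ref{general}}

Write $\hat f_h-f_h=\sum_{i=1}^nY_i^h$, where
$$Y_i^h=\frac1n\big(K_h(\cdot-X_i)-f_h\big).$$
Young's convolution inequality gives
$$\|f_h\|_1\leq\|K\|_1,\qquad\|f_h\|\leq\|K_h\|\leq\|K_{\hm}\|,\qquad\|f_h\|_\infty\leq\|K\|_1\|f\|_\infty.$$
For $h,h'\in\H$, expand $n^2\langle Y_i^h,Y_i^{h'}\rangle$ into four terms. The first equals $\langle K_h,K_{h'}\rangle$. Each of the other three is at most $\sigma^2$ in absolute value, by $|\langle g,g'\rangle|\leq\|g\|_1\|g'\|_\infty$. Since $\delta^2\geq4\sigma^2/n$, we get
\begin{equation}\label{diag}
\left|\langle Y_i^h,Y_i^{h'}\rangle-\frac{\langle K_h,K_{h'}\rangle}{n^2}\right|\leq\frac{\delta^2}{n}.
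\end{equation}

The first lemma is a form of the classical Bernstein inequality for martingales (see \cite{Fre}).

\begin{lemma}\label{bernstein}
Let $h\in\H$ and $R>0$, and let $g_1,\ldots,g_n$ be random elements of $\L_2$ with $\|g_i\|\leq R$. Suppose either that each $g_i$ is a measurable function of $(X_j)_{j<i}$, or that each $g_i$ is a measurable function of $(X_j)_{j>i}$. Then
$$\P\left(\Big|\sum_{i=1}^n\langle g_i,Y_i^h\rangle\Big|>R\delta\right)\leq2e^{-x}.$$
\end{lemma}

\begin{proof}
After rescaling, and numbering the sample backwards if necessary, we may assume that $R=1$ and that we are in the first case. For a fixed $g$ with $\|g\|\leq1$, the variable $\langle g,Y_i^h\rangle$ is centered and bounded in absolute value by $c=2\|K_{\hm}\|/n$. Moreover, with $\tilde K_h(u)=K_h(-u)$, Young's inequality gives
$$n^2\,\E\big[\langle g,Y_i^h\rangle^2\big]\leq\E\big[(\tilde K_h\star g)^2(X_i)\big]\leq\|f\|_\infty\|\tilde K_h\star g\|^2\leq\sigma^2.$$
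Let $0<t\leq1/c$. As $e^u\leq1+u+u^2$ for $|u|\leq1$,
$$\E\left[e^{\pm t\langle g_i,Y_i^h\rangle}\,\Big|\,X_1,\ldots,X_{i-1}\right]\leq1+\frac{t^2\sigma^2}{n^2}.$$
Hence $M=\sum_i\langle g_i,Y_i^h\rangle$ satisfies $\E[e^{\pm tM}]\leq e^{t^2\sigma^2/n}$. By Markov's inequality, $|M|\leq t\sigma^2/n+x/t$ with probability at least $1-2e^{-x}$. For $1/t=c+\sigma/\sqrt{nx}$, this bound is at most $2\sigma\sqrt{x/n}+cx=\delta$.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{walk}
Let $h\in\H$ and $R=r_h+3\delta$. With probability at least $1-6e^{-x}$, we have $\|\hat f_h-f\|\leq R$ and
\begin{align}
\Big|\|\hat f_h-f\|^2-r_h^2\Big|&\leq\delta^2+2R\delta,\label{square}\\
\left|\langle\hat f_h-f,\hat f_{\hm}-f_{\hm}\rangle-\frac{\langle K_h,K_{\hm}\rangle}{n}\right|&\leq\delta^2+3R\delta.\label{cross}
\end{align}
\end{lemma}

\begin{proof}
Consider the walk
$$S_k=f_h-f+\sum_{i=1}^kY_i^h,\qquad 0\leq k\leq n,$$
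for which $\|S_0\|^2=b_h\leq R^2$ and $S_n=\hat f_h-f$. Let $\tau$ be the first $k$ such that $\|S_k\|>R$, with $\tau=n$ if there is none. For $1\leq i\leq n$, set
$$g_i=S_{i-1}\,\ind_{\{i\leq\tau\}},\qquad g_i'=(S_n-S_i)\,\ind_{\{\|S_n-S_i\|\leq2R\}}.$$
Since $\{i\leq\tau\}=\{\max_{k<i}\|S_k\|\leq R\}$, the vector $g_i$ depends only on $(X_j)_{j<i}$ and has norm at most $R$. The vector $g_i'$ depends only on $(X_j)_{j>i}$ and has norm at most $2R$. By Lemma~\ref{bernstein}, with probability at least $1-6e^{-x}$,
\begin{equation}\label{three}
\Big|\sum_{i=1}^n\langle g_i,Y_i^h\rangle\Big|\leq R\delta,\quad
\Big|\sum_{i=1}^n\langle g_i,Y_i^{\hm}\rangle\Big|\leq R\delta,\quad
\Big|\sum_{i=1}^n\langle g_i',Y_i^{\hm}\rangle\Big|\leq2R\delta.
\end{equation}
We work on this event. Summing the increments of $\|S_k\|^2$ up to time $\tau$ gives
$$\|S_\tau\|^2=b_h+\sum_{i=1}^\tau\|Y_i^h\|^2+2\sum_{i=1}^n\langle g_i,Y_i^h\rangle,$$
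so that, by \eqref{diag} and the first bound in \eqref{three},
\begin{equation}\label{stopped}
\Big|\|S_\tau\|^2-b_h-\frac{\tau}{n}\,v_h\Big|\leq\delta^2+2R\delta.
\end{equation}
In particular,
$$\|S_\tau\|^2\leq r_h^2+\delta^2+2R\delta=r_h^2+2r_h\delta+7\delta^2\leq R^2.$$
By the definition of $\tau$, this forces $\|S_k\|\leq R$ for all $k\leq n$, and $\tau=n$. Thus $\|\hat f_h-f\|\leq R$, and \eqref{stopped} is \eqref{square}.

It also follows that the indicators in $g_i$ and $g_i'$ all equal $1$. Therefore $S_n=g_i+Y_i^h+g_i'$ for every $i$, and
$$\langle\hat f_h-f,\hat f_{\hm}-f_{\hm}\rangle=\sum_{i=1}^n\langle g_i,Y_i^{\hm}\rangle+\sum_{i=1}^n\langle Y_i^h,Y_i^{\hm}\rangle+\sum_{i=1}^n\langle g_i',Y_i^{\hm}\rangle.$$
Applying \eqref{diag} to the middle sum and \eqref{three} to the other two gives \eqref{cross}.
\end{proof}

We can now prove Theorem~\ref{general}. With probability at least $1-6|\H|e^{-x}$, the conclusions of Lemma~\ref{walk} hold for all $h\in\H$. They contain the upper bound in \eqref{loss}. The lower bound holds because \eqref{square} implies $(r_h-\delta)^2\leq\|\hat f_h-f\|^2+8\delta^2$.

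Next, write $\hat f_{\hm}-f=(\hat f_{\hm}-f_{\hm})+(f_{\hm}-f)$ in the scalar product of \eqref{identity}. With $R=r_h+3\delta$, the Cauchy--Schwarz inequality gives $|\langle\hat f_h-f,f_{\hm}-f\rangle|\leq R\sqrt{b_{\hm}}$. Together with \eqref{square}, \eqref{cross} and $3\delta\leq R$, this yields
$$\big|\Crit(h)-Z-b_h-\lambda v_h\big|\leq3\delta^2+8R\delta+2R\sqrt{b_{\hm}}\leq\rho\,(r_h+3\delta)$$
for all $h\in\H$ and $\lambda\in\R$. Since $\Crit(\hat h)\leq\Crit(h)$, inequality \eqref{compare} follows.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem~\ref{oracle}}\label{sec:proof-oracle}

We work on the event of Theorem~\ref{general}. Let $h\in\H$ and $s=\sqrt\kappa\,r_h\geq r_h$. By \eqref{compare},
$$\min(1,\lambda)\,r_{\hat h}^2\leq\max(1,\lambda)\,r_h^2+\rho\,(r_{\hat h}+s+6\delta).$$
Since $\max(1,\lambda)/\min(1,\lambda)=\kappa$ and $1/\min(1,\lambda)\leq\kappa$, we get
$$(r_{\hat h}-s)(r_{\hat h}+s)\leq\kappa\rho\,(r_{\hat h}+s+6\delta).$$
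If $r_{\hat h}\geq6\delta$, the right-hand side is at most $2\kappa\rho\,(r_{\hat h}+s)$, and hence $r_{\hat h}\leq s+2\kappa\rho$. This last inequality is trivial if $r_{\hat h}<6\delta$. Using both sides of \eqref{loss}, we obtain
$$\|\hat f_{\hat h}-f\|\leq s+2\kappa\rho+3\delta\leq\sqrt\kappa\,\big(\|\hat f_h-f\|+4\delta\big)+2\kappa\rho+3\delta.$$
This implies \eqref{oraclenorm}, because $\kappa\geq1$ and $2\rho+7\delta=4\sqrt{b_{\hm}}+25\delta$.

To deduce \eqref{oraclesq}, apply $(\sqrt\kappa\,a+t)^2\leq(\kappa+\varepsilon)a^2+2\kappa t^2/\varepsilon$ with $a=\min_h\|\hat f_h-f\|$ and $t=\kappa(4\sqrt{b_{\hm}}+25\delta)$, and note that
$$t^2\leq\kappa^2\big(32\,b_{\hm}+1250\,\delta^2\big),\qquad\delta^2\leq8\left(\frac{\|K\|_1^2\|f\|_\infty x}{n}+\frac{\|K\|^2x^2}{n^2\hm}\right).\ \rule{0.5em}{0.5em}$$

\subsection{Proof of Theorem~\ref{minimal}}\label{sec:proof-min}

We work on the event of Theorem~\ref{general} with $x=(n/\log n)^{1/3}$. Every $h\in\H$ satisfies $r_h\leq\sqrt{b_h}+\sqrt{v_{\hm}}$. As $\lambda<0$, inequality \eqref{compare} with $h=\hm$ therefore gives
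$$|\lambda|\,(v_{\hm}-v_{\hat h})\leq2\rho\sqrt{v_{\hm}}+\big(\rho\sqrt{b_{\hat h}}-b_{\hat h}\big)+b_{\hm}+\rho\big(\sqrt{b_{\hm}}+6\delta\big).$$
The last three terms are at most $\rho^2/4$, $\rho^2/4$ and $\rho^2$ respectively. Dividing by $|\lambda|v_{\hm}$, we find
$$1-\frac{\hm}{\hat h}\leq\frac{2(\eta_n+\eta_n^2)}{|\lambda|},$$
where
$$\eta_n=\frac{\rho}{\sqrt{v_{\hm}}}=\frac{2\sqrt{n\hm b_{\hm}}+18\,\sigma\sqrt{x\hm}}{\|K\|}+\frac{18x}{\sqrt n}.$$
The sequence $\eta_n$ is deterministic, and it tends to $0$ by the two assumptions on $\hm$. Hence $\hat h\leq(1+\varepsilon)\hm$ on this event as soon as $n$ is large enough.\ \rule{0.5em}{0.5em}

\end{document}
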